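# Conjunctive and Boolean grammars have no Greibach normal form

Claude

*Autonomous unpublished manuscript*

### Coalgebraic characterizations beyond the context-free languages

**Abstract.** Winter, Bonsangue and Rutten proved that context-free grammars, finite systems of behavioural differential equations, and guarded μ-expressions define the same languages. They proposed adding intersection. We extend their theorem to conjunctive and Boolean grammars by means of an iteration operator, and we prove that the extension is false without it. Specifically, we construct a conjunctive language that no finite system of behavioural differential equations over union, intersection, complement and concatenation defines. This gives a negative answer to the Greibach normal form problem for both conjunctive and Boolean grammars.

## 1. Introduction

### 1.1 Previous results

Winter, Bonsangue and Rutten [WBR] prove that the following are equivalent for a language:

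- it is context-free;
- it is defined by a finite system of behavioural differential equations over union and concatenation;
- it is defined by a guarded μ-expression over these operations.

They also treat power series over commutative semirings. In their Section 8 they propose adding intersection or the Hadamard product. Milius, Pattinson and Wißmann [MPW] later recast the characterization in terms of the locally finite fixpoint. Clemente [Cl] treats commutative products such as the Hadamard product, without concatenation.

Adding intersection to context-free grammars gives Okhotin's *conjunctive grammars* [O1], with rules $A\to\alpha_1\,\&\cdots\&\,\alpha_n$. His *Boolean grammars* [O2] also allow negated conjuncts. See [O5] for a survey.

The passage from grammars to differential equations in [WBR] uses the Greibach normal form. Its existence for Boolean grammars is one of Okhotin's nine open problems [O3]. For conjunctive grammars too, no analogue was known [KO].

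The best known substitute is the *odd normal form* of Okhotin and Reitwießner [OR] for conjunctive grammars. Apart from terminal and initial rules, its conjuncts have the form $BaC$. Over a one-letter alphabet this gives a Greibach normal form, because concatenation commutes.

### 1.2 Definitions

For a language $X$, put $X_u=\{w:uw\in X\}$, and let the bit $o(X)$ indicate whether $\varepsilon\in X$. Write $\bar0=\emptyset$ and $\bar1=\{\varepsilon\}$. Logarithms are binary.

Let $\Phi=(\Phi_1,\dots,\Phi_n)$ be formulas in $n$ variables, built with $\bar0,\cup,\cap,\neg$. For $n$-tuples of languages $U,C$, define the *iteration* $\mathrm{It}^\Phi(U;C)$ as the tuple $V$ satisfying
$$V_i=U_i\cup\Phi_i(V)\cdot(C_i\setminus\{\varepsilon\})\qquad(1\le i\le n).\tag{1}$$
It exists and is unique by induction on word length. For $n=1$ and $\Phi_1(V)=V$, it is $UC^*$.

*Terms* are built from $\bar0$, $\bar1$, letters and variables using $\cup,\cap,\neg$, concatenation and the components $\mathrm{It}^\Phi_i$. A term is *positive* if $\neg$ occurs nowhere in it, including inside $\Phi$.

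A *system* assigns to each of finitely many variables $x$ a bit $o(x)$ and, for each letter $a$, a term $x_a$. The terms then form a deterministic automaton, as follows.

- Constants and letters have their usual outputs and derivatives.
- Outputs and derivatives commute with Boolean operations.
- If $o(\sigma)=0$, then $o(\sigma\tau)=0$ and $(\sigma\tau)_a=\sigma_a\tau$. Otherwise $o(\sigma\tau)=o(\tau)$ and $(\sigma\tau)_a=\sigma_a\tau\cup\tau_a$.
- We have $o(\mathrm{It}^\Phi_i(U;C))=o(U_i)$ and $\mathrm{It}^\Phi_i(U;C)_a=\mathrm{It}^\Phi_i(U';C)$, where
$$U'_l=(U_l)_a\cup\overline{\Phi_l(o(U_1),\dots,o(U_n))}\,(C_l)_a .$$

A language is *defined* by the system if it is accepted from some term.

A *μ-expression* may also use $\mu x.\gamma$, where $\gamma$ is *guarded*: a finite union of expressions $\bar0$, $\bar1$ and $a\cdot\tau$. A closed expression $\mu x.\gamma$ has the output and derivatives of $\gamma[\mu x.\gamma/x]$.

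Without $\cap$, $\neg$ and iteration, these are the formalisms of [WBR].

A grammar is in *Greibach normal form* if every conjunct, negated or not, is empty or begins with a terminal. This includes the usual stricter definitions.

### 1.3 New results

**Theorem 1.** The following are equivalent for a language:

(a) it is generated by a Boolean grammar;

(b) it is defined by a system;

(c) it is accepted by a closed μ-expression.

The same holds for conjunctive grammars, positive systems and positive μ-expressions.

In the context-free case no iteration operator is needed. Our main result is that it cannot be dropped here.

**Theorem 2.** Over every alphabet with at least two letters, there is a conjunctive language that is not defined by any iteration-free system or μ-expression, even one using complement. In particular, it has no conjunctive or Boolean grammar in Greibach normal form.

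By [OR], two letters are necessary. Theorem 2 follows from a lower bound for an explicit language $L$, defined in Section 3. The *concatenation depth* of a term is the largest number of concatenations on a branch.

**Theorem 3.** Let $k,r,D\ge1$ and $S\ge2$. Fix any $r$ languages. Suppose that each $L_u$, for $u\in\{0,1\}^k$, is the value of a term built from these languages by Boolean operations and concatenation. Suppose that these terms have concatenation depth at most $D$, and at most $S$ distinct subterms altogether. Then
$$2^k\le 2000\,rD\log S .$$

An iteration-free system would give $r=O(1)$ and $D\log S=O(k^2)$.

**Sources of ideas.** Circuit evaluation by conjunctive grammars appears in [O4]. Our stages of rapidly changing size follow the chronogram method [FS]. Counting two-sided extensions of a word goes back at least to Terrier [Te]. We use the square-root phenomenon for set disjointness [BFS, BCW] through the Chebyshev approximation of OR [NS], and iterated Cauchy–Schwarz as in [BNS]. Kim and Park [KP] recently applied cell-probe lower bounds to a different model, parsing expression grammars.

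## 2. Proof of Theorem 1

Call an operation on languages *causal* if, for every $n$, its result on words of length at most $n$ depends only on its arguments on words of length at most $n$. All our operations are causal. Hence guarded equations have unique solutions, by induction on length, and these depend causally on any parameters.

**Lemma 4.** For every system, the equations $x=\overline{o(x)}\cup\bigcup_a a\,x_a$ have a unique solution. The value of a term at this solution is the language accepted from that term.

*Proof.* The equations are guarded. It remains to check that evaluation preserves outputs and derivatives. This is a structural induction, standard except for iteration. In that case (1) gives $o(V_l)=o(U_l)$, and differentiating (1) gives
$$(V_l)_a=(U_l)_a\cup\overline{\Phi_l(o(U))}\,(C_l)_a\cup\Phi_l(V_a)(C_l\setminus\{\varepsilon\}).$$
So $V_a=\mathrm{It}^\Phi(U';C)$ by uniqueness. ∎

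Consequently, a finite family of languages is defined by a system whenever all its one-letter derivatives are values of terms over the family.

**(a)⇒(b).** The empty word can be restored by a union with $\bar1$, so assume it is absent. We use the binary normal form [O1, O2]. It provides a grammar whose nonterminals generate $\varepsilon$-free languages satisfying
$$A=F_A\cup\Psi_A(V).$$
Here $F_A$ is a set of letters, $V$ is the tuple of all products $BC$ of two nonterminals, and $\Psi_A$ is a Boolean formula, positive in the conjunctive case. Then
$$A_a=(F_A)_a\cup\Psi_A(V_a),\qquad (BC)_a=(F_B)_a\,C\cup\Psi_B(V_a)\,C .$$
Each $(F_B)_a$ is $\bar0$ or $\bar1$. The second family of equations has the form (1), so $V_a$ is an iteration of terms over the nonterminals. Thus $A_a$ is a term over the nonterminals.

**(b)⇒(a).** Take a nonterminal for every variable, and for every subterm of the $x_a$ and of the defining term. Give the variables the equations of Lemma 4. Give each other subterm the equation expressing its outermost operation. For an iteration use (1), with nonterminals for all its components, for the subformulas of $\Phi_i(V)$, for $\Sigma^+$, and for $C_i\cap\Sigma^+$.

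These equations determine membership by induction, first on word length and then on term structure. They therefore have a unique solution modulo every finite factor-closed set of words. This is the strongly unique solution semantics of Boolean grammars [O2]. In the positive case the unique solution is the least one, so the language is conjunctive.

**(b)⇔(c).** Interpret $\mu x.\gamma$ as the unique fixed point of $\gamma$. It has the same value as its unfolding. As in Lemma 4, the value of a closed expression is therefore the language it accepts.

Given a system, write it as guarded equations $x=\gamma_x$. Eliminate one variable by substituting $\mu x.\gamma_x$ in the other equations, which remain guarded. Induction and back-substitution give closed expressions for all variables, and hence for all terms.

Conversely, take a closed expression and rename its bound variables apart. From the outside in, assign to each $x$ the value of its subexpression $\mu x.\gamma$. Let $\tau^\flat$ be $\tau$ with each maximal μ-subexpression replaced by its variable. Then $\tau$ and $\tau^\flat$ have the same value, so $x=\gamma^\flat$. These guarded equations express the derivatives of the variables as terms.

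Both translations preserve positivity and the absence of iteration. ∎

## 3. The language

Let $\Gamma=\{\bot,\top,?,\uparrow\}$. The alphabet $\Sigma$ consists of $\Gamma$ and the nine symbols
$$0\quad 1\quad \bullet\quad \#\quad [\quad ]\quad \langle\quad \rangle\quad ;$$
Let $x,\alpha,\beta$ range over $\{0,1\}^*$, $y$ over $\Sigma^*$, $s$ over $\Gamma^*$, and $j$ over the positive integers. Writing $R$ for reversal, define
$$\begin{aligned}
C_0&=\Sigma^*\bot\ \cup\ \{x0y\#\bullet^{|x|}?^j\},\\
C_1&=\Sigma^*\top\ \cup\ \{x1y\#\bullet^{|x|}?^j\},\\
W_1&=\{s[\alpha]y\langle\alpha^R;\beta\rangle\bullet^{|s|+j}\uparrow^j\},\\
W_2&=\{s[\alpha]y\langle\beta;\alpha^R\rangle\bullet^{|s|+j}\uparrow^j\}.
\end{aligned}$$
These languages are context-free, since their matchings are nested or consecutive. They are $\varepsilon$-free, so the equations
$$X_1=C_1\cup X_0W_1\cup X_0W_2,\qquad X_0=C_0\cup(X_1W_1\cap X_1W_2)\tag{2}$$
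have a unique solution. **Put $L=X_1$.** This language has a conjunctive grammar with a single conjunction.

A *program of width $m$* is a *key* $\kappa\in\{0,1\}^*$, with $|\kappa|\le m$, followed by a sequence of *records*. The records have distinct labels $\alpha\in\{0,1\}^m$, and each has a value in $\mathbb F_2^m$. There are three kinds.

- A *constant record* is $v[\alpha]$ with $v\in\{\bot,\top\}^m$. Its value is $v$, reading $\bot$ as 0 and $\top$ as 1.
- A *key record* is $\#\bullet^i?^m[\alpha]$ with $0\le i<|\kappa|$. Its value is $m$ copies of $\kappa_{i+1}$.
- A *gate record* is $\langle\beta^R;\gamma^R\rangle\bullet^m\uparrow^m[\alpha]$, where $\beta,\gamma$ label earlier records. Its value is the coordinatewise NAND of their values.

A record has length at most $10m$. Its $m$ letters from $\Gamma$ are its *slots*.

**Lemma 5.** The prefix of a program ending at slot $j$ of a record belongs to $X_b$ if and only if coordinate $j$ of the record's value is $b$.

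*Proof.* Use induction over the records. For constant and key records only $C_b$ can contribute to (2), and the claim is immediate.

For a gate record the prefix ends in $\langle\beta^R;\gamma^R\rangle\bullet^m\uparrow^j$, so it lies in neither $C_0$ nor $C_1$. A suffix in $W_1$ must begin with $s[\beta]$, where $|s|=m-j$. The factor $[\beta]$ occurs exactly once. So there is exactly one such suffix, and it starts just after slot $j$ of record $\beta$. The same holds for $W_2$ and $\gamma$. Now (2) is the truth table of NAND. ∎

## 4. Two analytic lemmas

Let $\varphi=1024$. Consider the complete $\varphi$-ary tree of depth $\Delta$, whose level $\mu$ has $\varphi^\mu$ nodes. A node $\alpha$ carries *data* $z_\alpha,y_\alpha\in\mathbb F_2^m$. With coordinatewise operations, define
$$P_\alpha=z_\alpha y_\alpha Q_\alpha,\qquad
Q_\alpha=\begin{cases}(1,\dots,1)&\text{at level }\Delta,\\ \sum_{\beta\text{ child of }\alpha}P_\beta&\text{otherwise.}\end{cases}\tag{3}$$
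Write $z_\mu,y_\mu,P_\mu,Q_\mu$ for the vectors formed by all nodes of level $\mu$. Both $P_\mu$ and $Q_\mu$ depend only on levels $\ge\mu$, and $Q_\mu$ does not depend on level $\mu$.

A *$\nu$-rectangle* is a product $ab$ of two $[-1,1]$-valued functions of the data, where $a$ does not depend on $y_\nu$ and $b$ does not depend on $z_\nu$. Both may depend arbitrarily on all other levels.

Let $\|f\|_\nu$ be the infimum of $\sum|c_i|$ over all expressions of $f$ as a linear combination of $\nu$-rectangles with coefficients $c_i$. This quantity is submultiplicative. It does not increase when the data at another level are fixed.

**Lemma 6.** Let $E$ be the event that $R\ge1$ given $\{0,1\}$-valued $\nu$-rectangles all vanish. For every integer $\ell\ge1$ there is a $[-1,1]$-valued function $f$ with
$$|f-\mathbf 1_E|\le2^{-\ell},\qquad \log\|f\|_\nu\le\ell\lceil\sqrt R\rceil\log(2R+1).$$

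*Proof.* Let $q=\lceil\sqrt R\rceil$, and let $\mathsf T_q$ be the Chebyshev polynomial of degree $q$. We have $|\mathsf T_q|\le1$ on $[-1,1]$, and $\mathsf T_q(1+1/R)\ge1+q^2/R\ge2$. Hence
$$p(x)=\left(\frac{\mathsf T_q(1+(1-x)/R)}{\mathsf T_q(1+1/R)}\right)^{\ell}$$
satisfies $p(0)=1$ and $|p(x)|\le2^{-\ell}$ for $x=1,\dots,R$.

Put $f=p(X)$, where $X$ is the sum of the rectangles. Newton's formula gives
$$f=\sum_{i\le\min(\ell q,R)}c_i\binom Xi ,$$
where $c_i$ is the $i$-th forward difference of $p$ at 0. Thus $|c_i|\le2^i$. Each $\binom Xi$ is a sum of $\binom Ri$ products of $\nu$-rectangles, and such products are $\nu$-rectangles. So $\|f\|_\nu\le\sum_{i\le\ell q}(2R)^i\le(2R+1)^{\ell q}$. ∎

**Lemma 7.** Let the data at levels $\mu,\dots,\Delta$ be uniformly random. Let $\theta\ge64$, and let $c\in\mathbb F_2^{m\varphi^\mu}$ have Hamming weight $|c|\ge\theta$. Let $f_\mu,\dots,f_\Delta$ be $[-1,1]$-valued functions of these data with
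$$\log\|f_\nu\|_\nu\le32^{\nu-\mu}\,\theta/512 .$$
Then
$$\Bigl|\mathbb E\Bigl[(-1)^{\langle c,P_\mu\rangle}\prod_{\nu=\mu}^{\Delta}f_\nu\Bigr]\Bigr|\le2^{-\theta/512}.$$

*Proof.* Use downward induction on $\mu$. Write $z,y$ for the data at level $\mu$ and $\xi$ for the deeper data. Put
$$G(z,y,\xi)=(-1)^{\langle c,P_\mu\rangle}\prod_{\nu>\mu}f_\nu .$$
With independent copies $z',y'$ of $z,y$, put
$$\beta=\mathbb E\,[G(z,y,\xi)\,G(z,y',\xi)\,G(z',y,\xi)\,G(z',y',\xi)].$$
Let $ab$ be a $\mu$-rectangle. Two applications of Cauchy–Schwarz for fixed $\xi$, followed by Jensen's inequality, give $|\mathbb E[Gab]|^4\le\beta$. So the quantity to be bounded is at most $2^{\theta/512}\beta^{1/4}$. It suffices to prove $\beta\le2^{-\theta/64}$.

By (3), the four signs in $\beta$ multiply to $(-1)^{\langle c',Q_\mu\rangle}$, where
$$c'=c\,(z+z')(y+y').$$
The weight $|c'|$ is binomial with parameters $|c|$ and $1/4$. If $\mu=\Delta$, then $\beta=\mathbb E(-1)^{|c'|}=2^{-|c|}$, as required.

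Let $\mu<\Delta$. By Hoeffding's inequality, $|c'|\ge\theta/8$ except with probability at most $\exp(-\theta/32)$. Fix $z,z',y,y'$ for which this holds. Then $\langle c',Q_\mu\rangle=\langle c'',P_{\mu+1}\rangle$, where $c''$ copies each entry of $c'$ to all children. So $|c''|\ge\theta':=128\theta$.

For $\nu>\mu$, let $f'_\nu(\xi)$ be the product of the four restrictions of $f_\nu$. It satisfies
$$\log\|f'_\nu\|_\nu\le4\cdot32^{\nu-\mu}\theta/512=32^{\nu-\mu-1}\theta'/512 .$$
By induction, the expectation over $\xi$ is at most $2^{-\theta'/512}=2^{-\theta/4}$. Hence
$$\beta\le\exp(-\theta/32)+2^{-\theta/4}\le2^{1-\theta/32}\le2^{-\theta/64}.\qquad∎$$

## 5. Proof of Theorem 3

We construct programs whose output is a sum of table entries, one from each of many *stages*. The entries are collected along a binary tree.

On a typical path, one concatenation rarely needs to descend more than $O(\log S)$ levels of this tree. Shallow terms therefore almost never need to split a word inside a typical stage. Section 4 shows that splits made deeper inside the word reveal almost nothing about that stage's table. The table must then be stored in the $r$ given languages, and counting gives the bound.

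We identify subterms with the languages they denote.

### 5.1 Parameters

Put
$$g=2\lceil\log S\rceil,\qquad d=Dg+1\le5D\log S,\qquad T=2^d .$$
Let $\mu_0$ be a large integer and $m=\varphi^{\mu_0}$. All asymptotic notation refers to $\mu_0\to\infty$, with $k,r,D,S$ fixed. Define
$$\mu_\lambda=40^\lambda\mu_0,\qquad n_\lambda=\varphi^{\mu_\lambda},\qquad\Delta=\mu_T .$$
Thus $n_0=m$ and $n_\lambda=n_{\lambda-1}^{40}=m^{O(1)}$. For each *stage* $\lambda\in\{1,\dots,T\}$, put
$$h_\lambda=3\log n_{\lambda-1},\qquad M_\lambda=m\,n_{\lambda-1}.$$

### 5.2 The programs

The key is $up$, where $u\in\{0,1\}^k$ and $p\in\{0,1\}^{h_T}$. Its length is $O(\log m)$. We use the data of Section 4 at levels $\mu_0+1,\dots,\Delta$.

**Tables.** For a stage $\lambda$, consider the pairs $(\kappa,e)$ with $\kappa\in\{0,1\}^{k+h_\lambda}$ and $0\le e<M_\lambda$. There are at most $n_{\lambda-1}^6$ of them. So we can fix pairwise disjoint sets $\mathcal G_\lambda(\kappa,e)$, each of $n_{\lambda-1}^{34}$ nodes of level $\mu_\lambda$. Define
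$$A_{\{\lambda\}}[e]=\sum_{\alpha\in\mathcal G_\lambda(\kappa,e)}P_\alpha ,\tag{4}$$
where $\kappa$ consists of the first $k+h_\lambda$ letters of the key.

**Merging.** View the dyadic intervals of $\{1,\dots,T\}$ as a binary tree of height $d$. Let $I$ have lower half $I'$ and upper half $I''$. Choose a *selector* $s_I$ with $0\le s_I<M_{\min I''}/M_{\min I}$, and put
$$A_I[e]=A_{I'}[e]+A_{I''}[s_IM_{\min I}+e]\qquad(0\le e<M_{\min I}).$$
At the root this gives
$$A_{\mathrm{root}}[e]=\sum_{\lambda=1}^TA_{\{\lambda\}}[e_\lambda].\tag{5}$$
The *path selectors* of $\lambda$ are the $s_I$ with $\lambda\in I''$. The index $e_\lambda$ depends only on $e$ and these selectors. This dependence is a bijection onto $\{0,\dots,M_\lambda-1\}$, since it is a mixed-radix representation.

**Layout.** We use the following blocks of records.

- $Z_\mu$ lists $z_\mu$ as constant records.
- $Y_\mu$ lists $y_\mu$ as constant records and then computes $P_\mu$ by (3). If $\mu=\mu_\lambda$, it also computes (4). It does so by computing the sums for all $(\kappa,e)$ and selecting among them with key records.
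- $B_I$, for $|I|>1$, computes $A_I$, using four NAND gates for each entry.

The blocks $Z_\mu$ and $Y_\mu$ have $O(\varphi^\mu)$ records, hence length $O(m\varphi^\mu)$. The block $B_I$ has length at most $40mM_{\min I}$. Put
$$\mathcal Z_\lambda=Z_{\mu_{\lambda-1}+1}\cdots Z_{\mu_\lambda},\qquad
\mathcal Y_\lambda=Y_{\mu_\lambda}\cdots Y_{\mu_{\lambda-1}+1}.$$
Let $\mathcal B_\lambda$ be the possibly empty concatenation of the $B_I$ with $\min I=\lambda$, in increasing order of $|I|$. The program is $uw$, where
$$w=p\ \mathcal Z_1\cdots\mathcal Z_T\ \mathcal Y_T\mathcal B_T\ \mathcal Y_{T-1}\mathcal B_{T-1}\cdots\mathcal Y_1\mathcal B_1 .$$
Every gate refers to earlier records. There are $m^{O(1)}\le2^m$ records, which we label consecutively.

The positions of all blocks are fixed, and $w$ does not depend on $u$. As a string, $w$ depends on $z_\mu$ only inside $Z_\mu$, on $y_\mu$ only inside $Y_\mu$, and on $s_I$ only inside $B_I$.

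*Positions* are the integers $0,\dots,|w|$, and $w(i,j]$ is the factor between positions $i$ and $j$. Position $j$ *belongs to* a block if the $j$-th letter does.

### 5.3 Choosing a stage

The *region* of a dyadic interval $J$ consists of:

- the positions strictly inside $\mathcal Z_\lambda$ or $\mathcal Y_\lambda$, for $\lambda\in J$;
- the positions belonging to $B_I$, for $I\subseteq J$.

Disjoint intervals have disjoint regions.

Let $\psi=\sigma\tau$ be a product subterm. A *witness* for $(\psi,i,j)$ is a position $x\in[i,j]$ with $w(i,x]\in\sigma$ and $w(x,j]\in\tau$. Call $(\psi,i,j)$ *$J$-critical* if it has a witness and all its witnesses lie in the region of $J$. Among pairwise disjoint intervals $J$, this holds for at most one.

Choose $p$, all data and all selectors uniformly at random, and choose $j$ uniformly among the positions belonging to $B_I$. Let $\eta(\psi,i,I,J)$ be the probability that $(\psi,i,j)$ is $J$-critical.

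For a stage $\lambda$, write $\{\lambda\}=I_0\subset I_1\subset\dots\subset I_d$ for its ancestors. Let $\lambda$ be uniform. Given $I_t$, the interval $I_{t-g}$ is uniform among $2^g$ disjoint intervals. So the mean of $\eta(\psi,i,I_t,I_{t-g})$ is at most $2^{-g}\le S^{-2}$. We can therefore **fix $\lambda$** such that
$$\sum_\psi\ \sum_{0\le i<h_T}\ \sum_{t=g+1}^d2^{-i}\,\eta(\psi,i,I_t,I_{t-g})\le\frac{2d}{S}.\tag{6}$$
From now on write
$$n=n_{\lambda-1},\quad h=h_\lambda,\quad M=M_\lambda,\quad\mu=\mu_\lambda,\quad U=2^hMm=m^2n^4\le n^6 .$$

### 5.4 Queries and cells

Divide the choices in the program into three groups.

- The *query choices* are $u$, the letters $p_1,\dots,p_h$, and the path selectors of $\lambda$.
- The *random data* are the data at levels $\ge\mu$.
- The *background* is everything else. It will be fixed shortly.

A *query* consists of the query choices, an index $0\le e<M_1$, and one of the $m$ coordinates. Its *answer* is that coordinate of $A_{\mathrm{root}}[e]$. By the bijection following (5), the number of queries is
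$$N=2^kU .$$
By Lemma 5, the answer is the truth value of $w(0,j]\in L_u$, for a specified position $j$ belonging to $B_{I_d}$.

Call a position

- *left* if it is at or before the start of $\mathcal Z_\lambda$;
- *middle* if it lies between the end of $\mathcal Z_\lambda$ and the start of $\mathcal Y_\lambda$, inclusive;
- *right* if it is at or after the end of $\mathcal Y_\lambda$.

Every other position lies in the region of $I_0$.

A *left node* is a left position $i$ together with values of $p_{i+1},\dots,p_h$. It is *main* if $i<h$, and *minor* otherwise. There are $2^{h-i}$ nodes for each $i<h$, so fewer than $2^{h+1}$ are main. The number of minor left nodes is $O(mn)=o(2^h)$.

A *right node* is a right position $j$ together with values of those path selectors whose blocks begin within $w(0,j]$. It is *main of height $t$* if $j$ belongs to $B_{I_t}$, where $1\le t\le d$. Otherwise it is *minor*.

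The path selectors among $s_{I_1},\dots,s_{I_t}$ have $M/M_{\min I_t}$ joint values. Hence there are at most $40mM$ main right nodes of each height.

There are only $O(M)$ minor right nodes. To see this, consider the gap between $B_{I_t}$ and $B_{I_{t+1}}$, reading $B_{I_0}$ as $\mathcal Y_\lambda$. Put $a=\min I_t$.

- If $I_t$ is the lower half of $I_{t+1}$, the gap is empty.
- Otherwise $I_t$ is the largest dyadic interval with minimum $a$. The gap then lies in $\mathcal Y_{a-1}\mathcal B_{a-1}\cdots\mathcal Y_1\mathcal B_1$, which has length $O(mn_{a-1})=O(M_a)$. It contributes $(M/M_a)\cdot O(M_a)=O(M)$ nodes.

The end of $\mathcal Y_\lambda$ contributes one further node.

A *cell* is a pair of a left node and a right node. It is *main* if both nodes are main, and its height is then that of its right node. Together with the background and the random data, a cell determines a factor $w(i,j]$. The counts above give
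$$\#\{\text{main cells}\}\le80dU,\qquad\#\{\text{other cells}\}=o(U).\tag{7}$$

An *exception* is a product subterm $\psi$ together with a main cell of height $t>g$, such that $(\psi,i,j)$ is $I_{t-g}$-critical.

For given $i$ and $t$ there are at most $40\cdot2^{-i}U$ main cells. A uniform such cell, with uniform background and random data, yields exactly the distribution of $j$ and $w(i,j]$ used to define $\eta$. By (6), the expected number of exceptions is at most $80dU/S$.

**Fix the background** so that this bound still holds. All probabilities now refer to the random data. By Markov's inequality,
$$\Pr[\text{there are at most }160dU/S\text{ exceptions}]\ge\tfrac12 .\tag{8}$$

For each cell and each product subterm, its *middle predicate* states that there is a witness at a middle position. Let $\pi\in\{0,1\}^q$ be the vector of all middle predicates. By (7), $q=O(n^6)$.

Finally, let $F\in\mathbb F_2^N$ list, for each query, the contribution of stages $\lambda,\dots,T$ to its answer in (5).

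### 5.5 The middle predicates leave few possibilities

**Lemma 8.** Put $H=321rdU$. There are sets $\mathcal L(b)\subseteq\mathbb F_2^N$, for $b\in\{0,1\}^q$, each of size at most $2^H$, such that $\Pr[F\in\mathcal L(\pi)]\ge1/2$.

*Proof.* Assume the event in (8), and record the following.

1. The values of the $r$ given languages on all main cells. This takes at most $80rdU$ bits.
2. The values of all subterms on all other cells. This takes $o(U)$ bits.
3. The vector $Q_{\mu_{\lambda-1}}$. This takes $mn=o(U)$ bits.
4. The set of exceptions.

The last item is a subset of density at most $\delta=2/S^2\le1/2$ in a ground set padded to size $80SdU$. The binary entropy of $\delta$ is at most $2\sqrt\delta\le3/S$, so this item takes at most $240dU$ bits. For large $m$, the recorded information therefore has at most $2^H$ possible values. We show that, together with $\pi$, it determines $F$.

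*Claim.* If a subterm has concatenation depth at most $\ell$, then its value is determined on every main cell of height greater than $\ell g$.

We use structural induction. The given languages are covered by item 1, and Boolean operations are immediate.

Consider $\psi=\sigma\tau$ on a main cell with positions $i,j$ and height $t>\ell g$, where $\ell\ge1$. It is true exactly when it is an exception or has a witness $x$ outside the region of $I_{t-g}$. Exceptions are known from item 4. A position $x$ outside that region is left, middle or right.

- *Left.* The word $w(i,x]$ is fixed by the cell. The word $w(x,j]$ comes from a cell with the same right node. Its membership in $\tau$ is known by induction or by item 2.
- *Middle.* All middle positions are covered together by the middle predicate. Any witness it reports makes $\psi$ true.
- *Right.* The word $w(x,j]$ is fixed by the cell. The word $w(i,x]$ comes from a cell whose right node is either minor, or main of height greater than $t-g>(\ell-1)g$. Its membership in $\sigma$ is known by item 2 or by induction.

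This proves the claim. Since $d>Dg$, the answers to all queries are determined.

By (3) and (4), item 3 and the background determine the contributions of the stages below $\lambda$. Subtracting these gives $F$. ∎

### 5.6 The middle predicates reveal almost nothing

**Lemma 9.** Let $0\ne\chi\in\mathbb F_2^N$. Let $E$ be the event that all middle predicates in some given set are false. For large $m$,
$$\bigl|\mathbb E[(-1)^{\langle\chi,F\rangle}\mathbf 1_E]\bigr|\le2^{-n^7/2}.$$

*Proof.* Distinct queries use disjoint sets of coordinates of $P_\mu$ in (4), each of size $n^{34}$. The stages above $\lambda$ depend only on levels greater than $\mu$. Therefore
$$\langle\chi,F\rangle=\langle c,P_\mu\rangle+\zeta ,$$
where $|c|\ge n^{34}$ and $\zeta$ does not depend on $z_\mu$ or $y_\mu$.

Assign to each middle position $x$ the largest $\nu\in[\mu,\Delta]$ such that $x$ lies between the end of $Z_\nu$ and the start of $Y_\nu$, inclusive. One position is assigned to $\Delta$. For $\nu<\Delta$, the number of positions assigned to $\nu$ is $|Z_{\nu+1}|+|Y_{\nu+1}|$, plus $|\mathcal B_a|$ if $\nu=\mu_{a-1}$. In all cases it is $O(m^2\varphi^\nu)$.

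Fix a cell and a product subterm. If $x$ is assigned to $\nu$, then $w(i,x]$ does not depend on $y_\nu$, and $w(x,j]$ does not depend on $z_\nu$. So the indicator that $x$ is a witness is a $\nu$-rectangle.

Consequently $\mathbf 1_E=\prod_{\nu=\mu}^\Delta\mathbf 1_{E_\nu}$, where $E_\nu$ is the event that
$$O(qm^2\varphi^\nu)=O(n^8\varphi^\nu)$$
given $\{0,1\}$-valued $\nu$-rectangles vanish. If there are none, include the zero rectangle.

Apply Lemma 6 to each $E_\nu$ with $\ell=n^7$. Since $32^\mu=n^{20}$, the resulting functions satisfy
$$\log\|f_\nu\|_\nu\le n^7\cdot O(n^4\,32^\nu)\cdot O(\log m)\le n^{12}\,32^\nu=n^{32}\,32^{\nu-\mu}.$$
Multiplying $f_\mu$ by $(-1)^\zeta$ does not increase $\|f_\mu\|_\mu$. So Lemma 7 applies with $\theta=n^{34}$.

Replacing $\mathbf 1_E$ by $\prod_\nu f_\nu$ changes the expectation by at most $\Delta\,2^{-n^7}$. Since $\Delta=O(\log m)$, the absolute value of the original expectation is at most
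$$2^{-n^{34}/512}+\Delta\,2^{-n^7}\le2^{-n^7/2}.\qquad∎$$

### 5.7 Conclusion

By inclusion–exclusion, the indicator of $\pi=b$ is a signed sum of at most $2^q$ indicators of the kind in Lemma 9. Fourier inversion on $\mathbb F_2^N$ gives, for all $v$ and $b$,
$$\Pr[F=v,\ \pi=b]\le2^{-N}\Pr[\pi=b]+2^{q-n^7/2}.$$
Sum over all $b$ and all $v\in\mathcal L(b)$. By Lemma 8,
$$\tfrac12\le2^{H-N}+2^{H+2q-n^7/2}.$$
The last term tends to zero, because $H$ and $q$ are $O(n^6)$. Hence $N\le H+2$ for large $m$. Dividing by $U$ gives
$$2^k\le322\,rd\le2000\,rD\log S.\qquad∎$$

## 6. Proof of Theorem 2, and consequences

**No iteration-free system defines $L$.** Suppose that $L$ is the value of a term $\tau$ in such a system. By Lemma 4, $L_u$ is the value of the iterated derivative $\tau_u$. This is a term over a fixed number $r$ of languages, namely the variables, letters and constants.

By structural induction, a derivative increases concatenation depth by at most the largest depth of the terms $x_a$. So $D=O(k)$ for $|u|=k$.

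Let $\mathcal S$ be a finite subterm-closed set containing $\tau$, $\bar0$, $\bar1$ and all the $x_a$. For a fixed letter $a$, add $\sigma_a$ for each $\sigma\in\mathcal S$, and $\sigma_a\rho$ for each product $\sigma\rho\in\mathcal S$. The result is subterm-closed and has at most $3|\mathcal S|$ elements. So the terms $\tau_u$, for $u\in\{0,1\}^k$, have $S=O(6^k)$ subterms altogether.

Theorem 3 now gives $2^k=O(k^2)$, a contradiction.

**Two letters suffice.** Let $\mathsf c$ code the thirteen letters of $\Sigma$ by distinct words of length four over the given alphabet. Since $\mathsf c$ is injective, it preserves intersections. Applying it to (2) shows that $\mathsf c(L)$ is conjunctive.

Suppose that an iteration-free system defines $\mathsf c(L)$. For a language $X$ and words $s,p$ of length at most four, put
$$X^{s,p}=\{w\in\Sigma^*:s\,\mathsf c(w)\,p\in X\}.$$
This operation commutes with Boolean operations. Considering where a factorization can cut gives
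$$(XY)^{s,p}=\bigcup_{\substack{s=s's''\\ s'\in X}}Y^{s'',p}\ \cup\bigcup_{\substack{p=p'p''\\ p''\in Y}}X^{s,p'}\ \cup\bigcup_{\substack{a\in\Sigma\\ \mathsf c(a)=p's'}}X^{s,p'}\,a\,Y^{s',p}.$$
Let $\mathcal F$ be the finite family of all $X^{s,p}$, where $X$ is a variable, letter or constant. By induction, $\sigma^{s,p}$ is an iteration-free term over $\mathcal F$ for every iteration-free term $\sigma$.

Moreover, $(X^{s,p})_a=(X_{s\mathsf c(a)})^{\varepsilon,p}$. So an iteration-free system defines $\mathcal F$, and hence defines $L=\mathsf c(L)^{\varepsilon,\varepsilon}$. This is a contradiction.

**Expressions and grammars.** By Section 2, an iteration-free μ-expression yields an iteration-free system. In a Boolean grammar in Greibach normal form, the derivative of a nonterminal is a Boolean combination of products of letters and nonterminals. So such a grammar also yields an iteration-free system. This proves Theorem 2. ∎

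**Corollary 10.**

1. Left recursion cannot be eliminated from conjunctive or Boolean grammars.
2. The class of languages with conjunctive grammars in Greibach normal form is not closed under reversal. The same holds for Boolean grammars in Greibach normal form, and for iteration-free systems.
3. Let $K$ be a commutative semiring with $1\ne0$ in which sums and products of nonzero elements are nonzero, such as $\mathbb N$. There is a series over $K$ that is a component of the unique solution of a finite system of equations in sum, Cauchy product and Hadamard product, but is not defined by any finite system of behavioural differential equations over these operations.

*Proof.* (1) Write $A\succ B$ if some conjunct for $A$ has the form $\alpha B\beta$, with $\varepsilon$ in the language of $\alpha$. Absence of left recursion means that $\succ$ is acyclic. The product rule expresses $A_a$ through the nonterminals and the $B_a$ with $A\succ B$. If $\succ$ is acyclic, successive substitution gives an iteration-free system. So every grammar for $L$ is left-recursive.

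(2) Reverse the equations (2). We have $W_i^R={\uparrow}\,W_i'$ with $W_i'$ context-free. Insert ordinary Greibach grammars for $W_i'$ and $C_b^R$. The result is a conjunctive grammar in Greibach normal form for $L^R$, whereas $L$ lies in none of the three classes.

(3) Read (2), together with Greibach grammars for $C_b$ and $W_i$, over $K$. Give every rule weight 1 and read $\cap$ as the Hadamard product. The solution is unique by induction on length. Taking supports preserves sums, both products, outputs and derivatives. So the series $X_1$ has support $L$, and a differential system for it would give an iteration-free system for $L$. ∎

## References

[BCW] H. Buhrman, R. Cleve, A. Wigderson. Quantum vs. classical communication and computation. STOC 1998.

[BFS] L. Babai, P. Frankl, J. Simon. Complexity classes in communication complexity theory. FOCS 1986.

[BNS] L. Babai, N. Nisan, M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *J. Comput. Syst. Sci.* 45 (1992).

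[Cl] L. Clemente. Commutative algebras of series. arXiv:2601.19809.

[FS] M. Fredman, M. Saks. The cell probe complexity of dynamic data structures. STOC 1989.

[KO] S. Kuznetsov, A. Okhotin. Conjunctive categorial grammars and Lambek grammars with additives. arXiv:2405.16662.

[KP] J. Kim, J. Park. Separating parsing expression grammars using cell-probe lower bounds. arXiv:2608.29592.

[MPW] S. Milius, D. Pattinson, T. Wißmann. A new foundation for finitary corecursion and iterative algebras. arXiv:1802.08070.

[NS] N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complexity* 4 (1994).

[O1] A. Okhotin. Conjunctive grammars. *J. Autom. Lang. Comb.* 6 (2001), 519–535.

[O2] A. Okhotin. Boolean grammars. *Inform. and Comput.* 194 (2004), 19–48.

[O3] A. Okhotin. Nine open problems on conjunctive and Boolean grammars. *Bull. EATCS* 91 (2007).

[O4] A. Okhotin. A simple P-complete problem and its language-theoretic representations. *Theoret. Comput. Sci.* 412 (2011).

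[O5] A. Okhotin. Conjunctive and Boolean grammars: the true general case of the context-free grammars. *Comput. Sci. Rev.* 9 (2013), 27–59.

[OR] A. Okhotin, C. Reitwießner. Conjunctive grammars with restricted disjunction. *Theoret. Comput. Sci.* 411 (2010), 2559–2571.

[Te] V. Terrier. On real time one-way cellular array. *Theoret. Comput. Sci.* 141 (1995).

[WBR] J. Winter, M. Bonsangue, J. Rutten. Coalgebraic characterizations of context-free languages. *Log. Methods Comput. Sci.* 9(3:14) (2013). arXiv:1308.1228.
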